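# Quantum Affine Algebras and Affine Hecke Algebras in Every Level

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The correspondence of Frobenius and Schur between representations of the symmetric group $\mathfrak S_\ell$ and of $SL_{n+1}(\mathbb C)$ is available for all $\ell$ and $n$: when $\ell$ is large, one only has to discard the partitions with more than $n+1$ rows. Jimbo [12] showed that the same holds for the Hecke algebra $H_\ell$ and $U_q(sl_{n+1})$ if $q$ is not a root of unity. His functor is $M\mapsto M\otimes_{H_\ell}V^{\otimes\ell}$, where $V$ is the natural representation.

Chari and Pressley [3] proved that, if $M$ is a module for the affine Hecke algebra $\hat H_\ell$, this space is a representation $\mathcal F(M)$ of $U_q(\widehat{sl}_{n+1})$ (see also [10]). Say that a representation has level $\ell$ if its weights occur in $V^{\otimes\ell}$. Their main theorem is that $\mathcal F$ is an equivalence onto the finite-dimensional representations of level $\ell$, provided that $\ell\le n$ and $q$ is not a root of unity. For $\ell>n$, discarding partitions is not enough. The algebra $\hat H_{n+1}$ has a family of one-dimensional Steinberg modules, depending on a parameter $z$, and $\mathcal F$ sends all of them to the trivial representation.

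Later work has gone around this difficulty in several ways. One may enlarge the quantum group. The affine $q$-Schur algebra [11] is a quotient of quantum affine $gl_{n+1}$ and is Morita equivalent to $\hat H_\ell$ for $\ell\le n+1$ [4], and Fu and Hu [8] have recently proved the double centralizer property in all degrees. One may also pass to irreducible modules and Grothendieck rings [7], [13], or restrict the spectral parameters [9], [20]. As for $U_q(\widehat{sl}_{n+1})$ itself, Lusztig [15] showed that its image in the affine $q$-Schur algebra has a basis indexed by aperiodic matrices, and is a proper subalgebra if $\ell>n$.

In this paper we remove both hypotheses from the theorem of Chari and Pressley. Let $e\in H_\ell$ be the central idempotent which retains the partitions with at most $n+1$ rows. Let $B_\ell\subset e\hat H_\ell e$ consist of the elements which act independently of $z$ on every module induced from $\hat H_{\ell-n-1}\otimes\hat H_{n+1}$ with the Steinberg module in the second place. For $\ell\le n$ it is $\hat H_\ell$. We prove that, **for all $\ell$ and $n$, the functor $M\mapsto M\otimes_{H_\ell}V^{\otimes\ell}$ is an equivalence from $B_\ell$-modules to representations of level $\ell$**, whenever $H_\ell$ is semisimple. We deduce this from a statement with no hypothesis at all. Over any commutative ring and for any invertible $q$, the representations of level $\ell$ of Lusztig's form of $U_q(\widehat{sl}_{n+1})$ are the modules over the subalgebra $A_\ell$ of the affine $q$-Schur algebra cut out by the same condition (Theorem 4.2). Every finite-dimensional representation is a direct sum of representations having a level, so this describes the whole finite-dimensional category.

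Over a field, these equivalences preserve all higher Ext groups, computed in the category of all finite-dimensional representations (Theorem 6.1). This strengthens [3] even when $\ell\le n$. The change of algebra is unavoidable: for $\ell>n$, no functor is an equivalence with modules over an affine Hecke or Schur algebra (Proposition 5.3). Nevertheless, every finite-dimensional representation of level $\ell$ is a subquotient of some $\mathcal F(M)$ of the same level (Theorem 5.2).

The map which defines $A_\ell$ is Lusztig's transfer map [15], [16], with the parameter $z$ left free. Our condition is an analogue, in a fixed degree, of the description of $Y(sl_{n+1})$ as the part of $Y(gl_{n+1})$ fixed by scalar twists [18]. The monomials of Section 4.4 come from the theory of cyclic quivers [5]. The description of the kernel in Theorem 4.2(a) is essentially known, from Doty and Green [6] for $\ell\le n$ and from Beck and Nakajima [2] and McGerty [17] in general; we include an elementary proof. What is new in Theorem 4.2 is the determination of the image and the resulting equivalence. Section 6 relies on the cell theory of [2] and [19].

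## 2. Quantum affine algebras

Throughout, $N=n+1\ge2$, $K$ is a commutative ring and $q\in K^\times$. We regard $K$ as an algebra over $\mathcal O=\mathbb Z[\mathsf q^{\pm1}]$ via $\mathsf q\mapsto q$. We write $q^*$ for an unspecified integer power of $q$, and set $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$ and $[\ell]!=[1]\cdots[\ell]$.

**2.1.** Let $U$ be $U_{\mathsf q}(\widehat{sl}_N)$ over $\mathbb Q(\mathsf q)$, with generators $x_i^\pm,k_i^{\pm1}$ ($i\in\mathbb Z/N$), the relations of [3, 2.1], and
$$\Delta(k_i)=k_i\otimes k_i,\qquad \Delta(x_i^+)=x_i^+\otimes k_i+1\otimes x_i^+,\qquad \Delta(x_i^-)=x_i^-\otimes1+k_i^{-1}\otimes x_i^-.$$
A *monomial* is a product of divided powers $(x_i^\pm)^{(a)}$. Let $U^\pm_{\mathcal O}$ be the $\mathcal O$-span of the monomials of one sign.

Let $\epsilon_j$ ($j\in\mathbb Z/N$) be the standard basis of $\mathbb Z^N$, and $P=\mathbb Z^N/\mathbb Z(1,\dots,1)$. The element $x_i^\pm$ has weight $\pm(\epsilon_i-\epsilon_{i+1})$, and $k_i$ acts on weight $\mu$ as $q^{\mu_i-\mu_{i+1}}$. Let $\dot U_{\mathcal O}$ be Lusztig's modified integral form for the weight lattice $P$ [14, Ch. 23]. It is spanned by the $w1_\mu$, with $w$ a monomial and $\mu\in P$. Put $\dot U=K\otimes_{\mathcal O}\dot U_{\mathcal O}$. A *representation* is a left $\dot U$-module $W$ with $W=\bigoplus 1_\mu W$.

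We use two standard facts [14, 23.1.3, 33.1.3].

(U1) The elements $(x_i^+)^{(a)}$ and $(x_j^-)^{(b)}$ commute if $i\ne j$. If $i=j$, their commutator times $1_\mu$ is a linear combination of the $(x_i^-)^{(b-t)}(x_i^+)^{(a-t)}1_\mu$ with $t\ge1$.

(U2) In the grading by the affine root lattice, $\mathbb Q(\mathsf q)\otimes U^\pm_{\mathcal O}$ has the same graded dimension as the enveloping algebra of the positive part of $\widehat{sl}_N$.

**2.2.** Let $\Lambda_\ell=\{\mu\in\mathbb N^N\mid\sum\mu_j=\ell\}$, regarded as a subset of $P$; it is empty if $\ell<0$. Note that $\Lambda_{\ell-N}\subset\Lambda_\ell$.

**Definition.** A representation has *level* $\ell$ if all its weights lie in $\Lambda_\ell$. Equivalently, it is a module for
$$U_\ell=\dot U/\langle 1_\mu\mid\mu\notin\Lambda_\ell\rangle .$$
If $K$ is a field, $\mathcal C$ is the category of finite-dimensional representations and $\mathcal C_\ell$ is the full subcategory of those of level $\ell$.

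Sorting weights by their coordinate sum modulo $N$ splits $\mathcal C$ into $N$ direct summands. Each is an increasing union $\bigcup_m\mathcal C_{\ell+mN}$.

**2.3.** We check that this setting contains that of [3]. The argument is of Gabber–Kac type.

**Lemma.** *If $K=\mathbb C$ and $q$ is not a root of unity, $\mathcal C$ is the category of finite-dimensional type 1 modules for $U_q(\widehat{sl}_N)$, and the notion of level is that of* [3].

*Proof.* Let $W$ be a finite-dimensional type 1 module. It is graded by $P$, by [3, Proposition 2.6]. By [14, 31.1.3] and symmetry, it suffices to show that the kernel $\mathfrak k$ of the map from the free algebra on the $x_i^+$ onto $\mathbb C\otimes U^+_{\mathcal O}$ acts as zero on $W$. This kernel is a graded ideal, and a coideal for the twisted comultiplication of [14, 1.2].

Suppose that $u\in\mathfrak k$ acts non-trivially and has degree $\beta$ of minimal height. Modulo the ideal generated by the components of $\mathfrak k$ of smaller height, $u$ is non-zero and primitive, so the braided antipode sends it to $-u$. The square of this antipode acts in degree $\beta$ as $q^{(\beta,\beta)-2\,\mathrm{ht}\beta}$. Hence $(\beta,\beta)=2\,\mathrm{ht}\beta>0$, and $c=(\beta,\alpha_j)>0$ for some simple root $\alpha_j$.

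By [14, 3.1.6] and minimality, $u$ commutes with $x_j^-$ on $W$. It therefore takes a highest weight vector of weight $m$ for the $j$th copy of $U_q(sl_2)$ to a vector of weight $m+c$ killed by $(x_j^-)^{m+1}$. Such a vector is zero, so $u$ kills $W$, a contradiction.

Finally, the dominant weights in $\Lambda_\ell$ are exactly the highest weights of the irreducible components of $V^{\otimes\ell}$. $\Box$

## 3. Affine Hecke algebras and wheel algebras

**3.1.** The Hecke algebra $H=H_\ell$ has generators $\sigma_1,\dots,\sigma_{\ell-1}$, subject to the braid relations and $(\sigma_i+1)(\sigma_i-q^2)=0$. The affine Hecke algebra $\hat H=\hat H_\ell$ has further commuting invertible generators $y_1,\dots,y_\ell$, with $\sigma_iy_i\sigma_i=q^2y_{i+1}$ and $\sigma_iy_j=y_j\sigma_i$ for $j\ne i,i+1$.

Put $R=K[y_1^{\pm1},\dots,y_\ell^{\pm1}]$ and $Z=R^{\mathfrak S_\ell}$. Multiplication $R\otimes H\to\hat H$ is bijective, $Z$ is central in $\hat H$, and $R$ is free of finite rank over $Z$. If $s_i$ interchanges $y_i$ and $y_{i+1}$, then for $g\in R$,
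$$\sigma_ig=s_i(g)\sigma_i+\beta_i\,(g-s_i(g)),\qquad \beta_i=\frac{q^2-1}{1-y_i/y_{i+1}}.\tag{1}$$

**3.2.** Let $V$ be free over $K$ with basis $v_1,\dots,v_N$. Then $V^{\otimes\ell}$ is a left $H$-module, with $\sigma_i$ acting as the operator $\check R_i$ given on factors $i$ and $i+1$ by
$$\check R(v_r\otimes v_s)=\begin{cases}q^2v_r\otimes v_r& r=s,\\ q\,v_s\otimes v_r& r<s,\\ q\,v_s\otimes v_r+(q^2-1)v_r\otimes v_s& r>s.\end{cases}\tag{2}$$

Define $v_r\in V[y^{\pm1}]$ for all $r\in\mathbb Z$ by $v_{r-N}=yv_r$. This space is a representation in which $v_r$ has weight $\epsilon_r$, and
$$x_i^-v_r=v_{r+1},\qquad x_i^+v_{r+1}=v_r\qquad(r\equiv i \bmod N).$$
The remaining products, and all higher divided powers, are zero. Setting $y=a$ gives the representation $V(a)$. Thus
$$T=T_\ell=\hat H\otimes_HV^{\otimes\ell}=R\otimes V^{\otimes\ell}=V[y_1^{\pm1}]\otimes\dots\otimes V[y_\ell^{\pm1}]$$
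is both a left $\hat H$-module and a representation of level $\ell$.

The two actions commute. For the $x_i^\pm$ this is the computation in [3, 4.2], an identity between Laurent polynomials in $q$. It extends to divided powers over $\mathcal O$, and hence to every $K$. So there is a homomorphism
$$\rho_\ell:U_\ell\to\mathcal S_\ell=\operatorname{End}_{\hat H}(T)\subset\mathcal E=\operatorname{End}_R(T)$$
to the affine $q$-Schur algebra $\mathcal S_\ell$. The functor of [3] is $\mathcal F(M)=M\otimes_{\hat H}T=M\otimes_HV^{\otimes\ell}$, for $M$ a right $\hat H$-module.

**3.3.** Let $\mathrm{St}=K[z^{\pm1}]$ be the right $\hat H_N$-module on which $\sigma_i=-1$ and $y_j=q^{2-2j}z$. For $\ell\ge N$, let $Q$ be the right $\hat H$-module induced from the $\hat H_{\ell-N}\otimes\hat H_N$-module $\hat H_{\ell-N}\otimes\mathrm{St}$. Explicitly,
$$Q=\hat H\Big/\sum_{\ell-N<i<\ell}\big((\sigma_i+1)\hat H+(y_i-q^2y_{i+1})\hat H\big).$$
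Let $Q_0$ be the image in $Q$ of $K[y_1^{\pm1},\dots,y_{\ell-N}^{\pm1}]H$. By 3.1, $Q=Q_0[z^{\pm1}]$ as an $H$-module.

Define $\det:V^{\otimes N}\to K$ by $\det(v_{w(1)}\otimes\dots\otimes v_{w(N)})=(-q^{-1})^{l(w)}$ for $w\in\mathfrak S_N$, and by zero on the other basis vectors. Let $\pi:T_\ell\to T_{\ell-N}[z^{\pm1}]$ be the map which applies $\det$ to the last $N$ factors and makes the *wheel substitution*
$$(y_{\ell-N+1},\dots,y_\ell)=(z,q^{-2}z,\dots,q^{2-2N}z).\tag{3}$$

**Lemma.** *The map $\pi$ is a homomorphism of representations. If $1+q^2$ is invertible, then $\mathcal F(Q)=T_{\ell-N}[z^{\pm1}]$ and $Q_0\otimes_HV^{\otimes\ell}=T_{\ell-N}$, and $\pi$ is the canonical map $\mathcal F(\hat H)\to\mathcal F(Q)$.*

*Proof.* Suppose that $1+q^2$ is invertible. By (2), $\det$ identifies $V^{\otimes N}/\sum(\check R_i+1)V^{\otimes N}$ with $K$. So $\mathcal F(\mathrm{St})=K[z^{\pm1}]$. It has weight zero, so it is a trivial representation. Since $\mathcal F$ takes induced modules to tensor products [3, Proposition 4.7], all the assertions follow in this case. Taking $K=\mathbb Q(\mathsf q)$ gives the first assertion over $\mathcal O$, and hence over every $K$. $\Box$

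**3.4.** For $\phi\in\mathcal E$ and $\ell\ge N$, define a matrix $\tau(\phi)$, with entries in $K[y_1^{\pm1},\dots,y_{\ell-N}^{\pm1},z^{\pm1}]$, by
$$\tau(\phi)t=\pi\big(\phi(t\otimes v_1\otimes\dots\otimes v_N)\big)\qquad(t\in T_{\ell-N}).$$
For $\ell<N$, put $\tau=0$.

**Definition.** The *wheel algebra* is
$$A_\ell=\{\phi\in\mathcal S_\ell\mid\tau(\phi)\text{ is independent of }z\}.$$

That $A_\ell$ is closed under multiplication will follow from Theorem 4.2. By Lemma 3.3,
$$\tau(\rho_\ell(u))=\rho_{\ell-N}(u)\qquad(u\in\dot U),\tag{4}$$
so the image of $\rho_\ell$ lies in $A_\ell$.

**3.5.** Suppose that $K$ is a field and $[\ell]!\ne0$, so that $H$ is semisimple. Let $e\in H$ be the central idempotent such that $H(1-e)$ is the annihilator of $V^{\otimes\ell}$. It corresponds to the partitions with at most $N$ rows, and $e=1$ if $\ell\le N$.

**Definition.** The *wheel Hecke algebra* is
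$$B_\ell=\{h\in e\hat He\mid Q_0h\subset Q_0\}$$
if $\ell>n$, and $B_\ell=\hat H_\ell$ if $\ell\le n$.

It is an algebra with identity $e$, and it contains $He$. For example, $B_{n+1}=K\oplus I$, where $I$ is the two-sided ideal of $\hat H_{n+1}$ generated by the $\sigma_i+1$.

## 4. Duality in every level

**4.1.** The result to be extended is the following. We shall not use it.

**Proposition** ([3, Theorem 4.2]). *If $K=\mathbb C$, $q$ is not a root of unity and $\ell\le n$, then $\mathcal F$ is an equivalence from the finite-dimensional right $\hat H_\ell$-modules to $\mathcal C_\ell$.* $\Box$

**4.2.** Here is our main result.

**Theorem.** *Let $n\ge1$ and $\ell\ge0$ be arbitrary.*

(a) *For every commutative ring $K$ and every $q\in K^\times$, the map $\rho_\ell$ is an isomorphism of $U_\ell$ onto $A_\ell$. Thus the category of representations of level $\ell$ is the category of left $A_\ell$-modules.*

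(b) *Let $K$ be a field in which $[\ell]!\ne0$. Then $B_\ell\otimes_HV^{\otimes\ell}$ is a subrepresentation of $eT$, and*
$$\mathcal G(M)=M\otimes_{B_\ell}(B_\ell\otimes_HV^{\otimes\ell})=M\otimes_HV^{\otimes\ell}$$
*is an equivalence from right $B_\ell$-modules to representations of level $\ell$. It restricts to an equivalence between the finite-dimensional objects. If $M$ is an $\hat H_\ell$-module, then $\mathcal F(M)=\mathcal G(Me)$.*

The proof occupies the rest of this section. We filter $\mathcal E$ by a quadratic function and compare leading terms.

**4.3.** A *move* is a pair $a=(j,d)\in\mathbb Z/N\times\mathbb Z$. It *starts* at $j$, *ends* at $j+d$, and has *length* $d$. Let $E_a$ be the operator on $V[y^{\pm1}]$ which sends $v_r$ to $v_{r+d}$ if $r\equiv j$, and to zero otherwise.

The elements $E_{\mathbf a}=E_{a_1}\otimes\dots\otimes E_{a_\ell}$, for $\mathbf a$ a sequence of $\ell$ moves, form a $K$-basis of $\mathcal E$. We write $\phi=\sum\phi_{\mathbf a}E_{\mathbf a}$. The sequence of lengths gives $\mathcal E$ a $\mathbb Z^\ell$-grading as an algebra.

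The *norm* $\|\cdot\|$ of a sequence or multiset of moves is the sum of the squares of the lengths. A multiset is *aperiodic* if there is no $d\ne0$ for which it contains all $N$ moves of length $d$.

**Lemma.** *Let $\phi\in\mathcal S_\ell$, and suppose that $\phi_{\mathbf b}=0$ whenever $\|\mathbf b\|>h$. Let $\|\mathbf a\|=h$.*

(a) *If $\mathbf a'$ is a rearrangement of $\mathbf a$, then $\phi_{\mathbf a'}=q^*\phi_{\mathbf a}$.*

(b) *If $\phi\in A_\ell$ and $\mathbf a$ is not aperiodic, then $\phi_{\mathbf a}=0$.*

*Proof.* (a) We may assume that $\mathbf a'$ is obtained by interchanging $a_i$ and $a_{i+1}$. By symmetry, we may also assume that their lengths satisfy $d_i\ge d_{i+1}$.

By (1), $\sigma_i$ acts on $T$ as $(\check R_i-\beta_i)s_i+\beta_i$. Let $p$ interchange factors $i$ and $i+1$ of $V^{\otimes\ell}$, and put $\mathcal R=(\check R_i-\beta_i)p$. Since $\phi$ is $R$-linear and commutes with $\sigma_i$,
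$$\phi\,\mathcal R=\mathcal R\,\phi',\tag{5}$$
where $\phi'=(ps_i)\phi(ps_i)^{-1}$ is obtained by interchanging factors $i$ and $i+1$ in each $E_{\mathbf b}$. Expanding $\beta_i$ in powers of $y_i/y_{i+1}$ and using (2), we find for $1\le r,s\le N$ that
$$\mathcal R(v_r\otimes v_s)=q^{1-\delta_{rs}}v_r\otimes v_s-(q^2-1)\sum_{c>0,\ c\equiv r-s}v_{r-c}\otimes v_{s+c}.$$
So $\mathcal R=D+\sum_{c>0}\mathcal R_c$, where $D$ is diagonal with entries $q^*$, and $\mathcal R_c$ has degree $(-c,c)$ in the two factors.

Take the component of (5) in the degree $(d_1,\dots,d_\ell)$ of $E_{\mathbf a}$. The terms containing $\mathcal R_c$ involve components of $\phi$ or $\phi'$ of degree $(\dots,d_i+c,d_{i+1}-c,\dots)$. These have norm greater than $h$, so they vanish. Only $D$ remains, and comparing coefficients of $E_{\mathbf a}$ gives (a).

(b) By (a), we may assume that $\mathbf a=(\mathbf a'',(1,d),\dots,(N,d))$ with $d\ne0$. Consider the coefficient of $z^{-d}E_{\mathbf a''}$ in $\tau(\phi)$, which is zero by hypothesis.

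A sequence can contribute to it only if it has the form $\mathbf b=(\mathbf a'',(1,c_1),\dots,(N,c_N))$, with the $j+c_j$ distinct modulo $N$. In that case
$$\tau(E_{\mathbf b})=\pm q^*z^{-(c_1+\dots+c_N)/N}E_{\mathbf a''},$$
so we need $\sum c_j=Nd$. Then $\sum c_j^2>Nd^2$, and so $\|\mathbf b\|>h$, unless every $c_j$ equals $d$. The coefficient is therefore $\pm q^*\phi_{\mathbf a}$. $\Box$

**4.4.** We next construct monomials with prescribed leading terms. Picture $\ell$ numbered particles on $\mathbb Z/N$. A *run* of a monomial $w$ consists of initial positions for the particles, together with one choice for each factor of $w$, read from right to left:

- for $(x_i^-)^{(a)}$, choose $a$ particles now at $i$ and advance them by one step;
- for $(x_i^+)^{(a)}$, choose $a$ particles now at $i+1$ and move them back by one step.

The *outcome* of the run is the sequence of moves which records the initial position and net displacement of each particle. The comultiplication of divided powers gives, for $\mu\in\Lambda_\ell$,
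$$\rho_\ell(w1_\mu)=\sum q^*E_{\text{outcome}},\tag{6}$$
summed over the runs which begin with $\mu_j$ particles at $j$ for each $j$.

**Lemma.** *Let $\mathbf m$ be an aperiodic multiset of moves of positive length. There is a monomial $x(\mathbf m)$ in the $x_i^-$, in which the total exponent of $x_i^-$ is the number of steps from $i$ to $i+1$ in $\mathbf m$, with the following properties for every $\ell$.*

(a) *The outcome of any run has norm at most $\|\mathbf m\|$. Equality holds if and only if its moves of non-zero length form $\mathbf m$.*

(b) *Every sequence of $\ell$ moves whose moves of non-zero length form $\mathbf m$ is the outcome of exactly one run.*

(c) *For each $j$, the monomial $x(\mathbf m)$ has a right factor whose weight, computed in $\mathbb Z^N$, has $j$th coordinate $-m_j$. Here $m_j$ is the number of moves of $\mathbf m$ which start at $j$.*

*The same holds for negative lengths, with monomials in the $x_i^+$.*

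*Proof.* The last statement follows by reflecting the circle. We use induction on the total length, starting from $x(\emptyset)=1$.

Let $L$ be the greatest length in $\mathbf m$. By aperiodicity, there is an $i$ such that some move of length $L$ ends at $i+1$, but none ends at $i$. Let $p<L$ be the greatest length of a move ending at $i$, with $p=0$ if there is none. Let $a\geq 1$ be the number of moves of length greater than $p$ which end at $i+1$. Remove the last step from these $a$ moves, discard any moves of length zero, and call the result $\mathbf m'$.

In $\mathbf m'$, no move of length greater than $p$ ends at $i+1$. The moves of positive length at most $p$ which occur in $\mathbf m'$ already occur in $\mathbf m$. So $\mathbf m'$ is aperiodic, and we put
$$x(\mathbf m)=(x_i^-)^{(a)}x(\mathbf m').$$

(a) Given a family of moves of non-negative length, and $c\ge1$, let $r_{t,c}$ count the occurrences in these moves of $c$ consecutive steps, the last of which goes from $t$ to $t+1$. Then $r_{t-1,c}-r_{t,c+1}$ is the number of moves of length at least $c$ which end at $t$. So the $r_{t,c}$ determine the multiset of moves of positive length. Also $\sum_{t,c}r_{t,c}=\sum d(d+1)/2$, the second sum being over the lengths $d$ of the moves. Since $\sum d$ is the same for all runs, it suffices to show that every outcome satisfies $r_{t,c}\le r_{t,c}(\mathbf m)$ for all $t$ and $c$.

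When $a$ particles at $i$ advance, $r_{t,c}$ is unchanged for $t\ne i$, and $r_{i,1}$ increases by $a$. For $c\ge2$, $r_{i,c}$ increases by the number of chosen particles which had already made at least $c-1$ steps. Its new value is therefore at most
$$\min(r_{i,c}+a,\ r_{i-1,c-1}).$$
In the passage from $\mathbf m'$ to $\mathbf m$ this bound is attained: by the first term if $c-1\le p$, and by the second if $c-1>p$. The bound is monotone in the $r_{t,c}$, so the inequalities follow by induction.

(b) Consider a run with the given outcome. Its last choice is a set of $a$ particles whose moves end at $i+1$. Undoing their last steps leaves an outcome of $x(\mathbf m')$ of norm $\|\mathbf m\|-\sum(2d-1)$, the sum being over the chosen particles. This exceeds $\|\mathbf m'\|$ unless they are exactly the $a$ particles with $d>p$. By (a) for $\mathbf m'$, the last choice is therefore forced. Now apply (b) for $\mathbf m'$.

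(c) We have $m_j=m_j'$ unless $j=i$ and $p=0$. In that case no move of $\mathbf m$ ends at $j$, and $x(\mathbf m)$ itself has the required weight. $\Box$

**4.5.** Let $\mathbf c$ be an aperiodic multiset of $\ell$ moves. Let $\mathbf m$ and $\mathbf n$ consist of its moves of positive and of negative length, and let $\mu_j$ be the number of moves of $\mathbf c$ which start at $j$. Put $u(\mathbf c)=x(\mathbf n)x(\mathbf m)1_\mu$.

**Lemma.** *We have*
$$\rho_\ell(u(\mathbf c))=\sum_{\mathbf a}q^*E_{\mathbf a}+(\text{terms of norm less than }\|\mathbf c\|),$$
*where $\mathbf a$ runs over the distinct orderings of $\mathbf c$. In particular, the $\rho_\ell(u(\mathbf c))$ are linearly independent over $K$.*

*Proof.* A run consists of a run of $x(\mathbf m)$ followed by a run of $x(\mathbf n)$. If a particle is displaced by $d'\ge0$ and then by $d''\le0$, then $(d'+d'')^2\le d'^2+d''^2$, with equality only if $d'd''=0$. By Lemma 4.4(a), the outcome has norm at most $\|\mathbf c\|$. Equality holds exactly when no particle moves in both stages, and the two stages produce $\mathbf m$ and $\mathbf n$. The positions of the stationary particles are then determined by $\mu$, so the outcome is an ordering of $\mathbf c$. By Lemma 4.4(b), each ordering arises exactly once. Now use (6). $\Box$

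We can now prove that $\rho_\ell$ maps onto $A_\ell$. Let $0\ne\phi\in A_\ell$, and let $h$ be the greatest norm occurring in $\phi$. By Lemma 4.3(b), the sequences of norm $h$ which occur are aperiodic. Choose one ordering of each multiset $\mathbf c$ arising in this way, and subtract multiples of the $\rho_\ell(u(\mathbf c))$ so as to kill the coefficients of the chosen orderings. The difference lies in $A_\ell$, and by Lemma 4.3(a) it has no terms of norm $h$ at all. By induction on $h$, $\phi$ is a linear combination of the $\rho_\ell(u(\mathbf c))$.

**4.6.** To finish the proof of part (a), it is enough to show that the $u(\mathbf c)$ span $U_\ell$. We need the following known fact (cf. [5]).

**Lemma.** *The $x(\mathbf m)$, for $\mathbf m$ an aperiodic multiset of moves of positive length, form an $\mathcal O$-basis of $U^-_{\mathcal O}$. The same holds for negative lengths and $U^+_{\mathcal O}$.*

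*Proof.* Grade moves by the affine root lattice, a step from $i$ to $i+1$ having degree $\alpha_i$, and let $\delta=\sum\alpha_i$. The moves of positive length not divisible by $N$ correspond bijectively to the positive real roots. For each $d\ge1$ there are $N$ moves of degree $d\delta$, whereas the root $d\delta$ has multiplicity $N-1$. On the other hand, every multiset is uniquely the union of an aperiodic one and some complete sets $\{(j,d)\mid j\in\mathbb Z/N\}$, and such a set has degree $d\delta$. Comparing generating functions and using (U2), we see that the number of aperiodic multisets of degree $\gamma$ is the rank of the corresponding component of $U^-_{\mathcal O}$.

Choose $\mu$ with every $\mu_j\ge\mathrm{ht}\,\gamma$, and let $\ell=\sum\mu_j$. Then each $x(\mathbf m)1_\mu$ of degree $\gamma$ is one of the $u(\mathbf c)$. By Lemma 4.5, the $x(\mathbf m)$ are independent, so they form a basis over $\mathbb Q(\mathsf q)$.

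Suppose that $u=\sum b_{\mathbf m}x(\mathbf m)$ lies in $U^-_{\mathcal O}$, with $b_{\mathbf m}\in\mathbb Q(\mathsf q)$. The coefficients of $\rho_\ell(u1_\mu)$ lie in $\mathcal O$. So Lemma 4.5 shows, by descending induction on $\|\mathbf m\|$, that every $b_{\mathbf m}$ lies in $\mathcal O$. $\Box$

Let $F_h\subset U_\ell$ be the span of the $w1_\mu$, where $w$ is a monomial of total exponent at most $h$. By (U1), interchanging two adjacent factors of opposite sign in $w$ does not change $w1_\mu$ modulo $F_{h-1}$. By the lemma, $F_h/F_{h-1}$ is therefore spanned by elements
$$x(\mathbf n)x(\mathbf m)1_\mu\qquad(\mu\in\Lambda_\ell)$$
of total exponent $h$. Let $m_j$ and $n_j$ be the numbers of moves of $\mathbf m$ and $\mathbf n$ which start at $j$. If $\mu_j\ge m_j+n_j$ for all $j$, this element is $u(\mathbf c)$, where $\mathbf c$ is obtained from $\mathbf m\cup\mathbf n$ by adding moves of length zero.

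Suppose instead that $\mu_j<m_j+n_j$ for some $j$. Write $x(\mathbf m)=x''x'$ and $x(\mathbf n)=w''w'$, where $x'$ and $w'$ are the right factors given by Lemma 4.4(c). Then
$$x(\mathbf n)x(\mathbf m)1_\mu\equiv w''x''w'x'1_\mu=w''x''1_\nu w'x'\pmod{F_{h-1}},$$
where $\nu\in\mathbb Z^N$ has coordinate sum $\ell$ and $\nu_j=\mu_j-m_j-n_j<0$. A class in $P$ has at most one representative with coordinate sum $\ell$. So $\nu\notin\Lambda_\ell$, and $1_\nu=0$ in $U_\ell$.

By induction on $h$, the $u(\mathbf c)$ span $U_\ell$. Their images are independent, so $\rho_\ell$ is injective. This proves part (a).

**4.7.** We turn to part (b), and write $B=B_\ell$. Since $H$ is semisimple, there are idempotents $e_1,\dots,e_r\in He$ with
$$V^{\otimes\ell}\cong\bigoplus_a He_a,\qquad \sum_a He_aH=He.$$
Then $T=\bigoplus\hat He_a$. An element $\phi\in\mathcal S_\ell$ is a matrix $(h_{ab})$ with $h_{ab}\in e_a\hat He_b$, and it acts on $\mathcal F(M)=\bigoplus Me_a$ by right multiplication.

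Suppose that $\ell\ge N$; then $1+q^2\neq0$. By Lemma 3.3, $\phi$ acts on $\mathcal F(Q)=T_{\ell-N}[z^{\pm1}]$ as $\tau(\phi)$. So $\phi\in A_\ell$ if and only if $\phi$ preserves $T_{\ell-N}=\bigoplus Q_0e_a$. This means that $Q_0h_{ab}\subset Q_0$ for all $a$ and $b$, that is, $h_{ab}\in e_aBe_b$. If $\ell<N$, there is no condition on either side. In both cases
$$A_\ell=\operatorname{End}_B\Big(\bigoplus_aBe_a\Big)=\operatorname{End}_B(B\otimes_HV^{\otimes\ell}).$$

The left $B$-module $\bigoplus Be_a$ is a finitely generated projective generator, because $e\in\sum Be_aB$. By Morita theory and part (a), $\mathcal G$ is an equivalence. Since $\mathcal G(M)=\bigoplus Me_a$ and $M=\sum Me_aH$, one is finite-dimensional if and only if the other is. The equality $\mathcal F(M)=\mathcal G(Me)$ is clear, and the proof of Theorem 4.2 is complete. $\Box$

## 5. The functor $\mathcal F$ in arbitrary level

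From now on $K$ is a field and $q\in K^\times$ is arbitrary. An ideal is called *cofinite* if it has finite codimension.

**5.1.** Write $A=A_\ell$ and $\bar A=A_{\ell-N}$, the latter being zero if $\ell<N$. By (4) and Theorem 4.2, $\tau:A\to\bar A$ is a surjective homomorphism with kernel
$$J=AfA,\qquad f=\sum_{\mu\in\Lambda_\ell\setminus\Lambda_{\ell-N}}1_\mu.$$
On the other hand, $J=\{\phi\in\mathcal S_\ell\mid\tau(\phi)=0\}$. So $J$ is a $Z$-submodule of $\mathcal E$, and it is finitely generated because $Z$ is noetherian. In particular, $Zf\subset A$.

For a cofinite ideal $\mathfrak a\subset Z$, put $I(\mathfrak a)=A\cap\mathfrak a\mathcal E$. This cofinite ideal is the annihilator in $A$ of $T/\mathfrak aT=\mathcal F(\hat H/\mathfrak a\hat H)$.

**Lemma.** (a) *Every cofinite ideal $I\subset A$ contains $\mathfrak bJ$ for some cofinite ideal $\mathfrak b\subset Z$.*

(b) *For every cofinite $\mathfrak b\subset Z$ there is a cofinite $\mathfrak a\subset Z$ with $I(\mathfrak a)\cap J\subset\mathfrak bJ$.*

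*Proof.* For (a), take $\mathfrak b=\{g\in Z\mid gf\in I\}$; then $\mathfrak bJ=A(\mathfrak bf)A\subset I$. For (b), apply the Artin–Rees lemma to $J\subset\mathcal E$ and take for $\mathfrak a$ a power of $\mathfrak b$. $\Box$

**5.2. Theorem.** *For all $\ell$, $n$ and $q$, every object of $\mathcal C_\ell$ is a subquotient of $\mathcal F(M)$ for some finite-dimensional $\hat H_\ell$-module $M$.*

*Proof.* The module $A/I(\mathfrak c)$ embeds in a finite direct sum of copies of $T/\mathfrak cT$. So it suffices to show that every cofinite ideal $I\subset A$ contains some $I(\mathfrak c)$. By Lemma 5.1, there is an $\mathfrak a$ with $I(\mathfrak a)\cap J\subset I$. This settles the case $\ell<N$, in which $J=A$.

If $\ell\ge N$, then by induction on $\ell$ the cofinite ideal $\tau(I\cap I(\mathfrak a))$ of $\bar A$ contains some $I(\mathfrak a')$. Choose a cofinite $\mathfrak c\subset\mathfrak a$ which is mapped into $\mathfrak a'$ by the substitution (3) with $z=1$. If $\phi\in I(\mathfrak c)$, then $\tau(\phi)\in I(\mathfrak a')$. So $\tau(\phi)=\tau(\psi)$ for some $\psi\in I\cap I(\mathfrak a)$. Then $\phi-\psi\in I(\mathfrak a)\cap J\subset I$, and hence $\phi\in I$. $\Box$

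**5.3.** The next result shows that the passage to $A_\ell$ or $B_\ell$ cannot be avoided.

**Proposition.** *Let $K$ be an infinite field.*

(a) *If $\ell>n$, then $\mathcal C_\ell$ has a block with infinitely many simple objects. Hence it is not equivalent to the category of finite-dimensional modules over any algebra which is finite over a finitely generated central subalgebra.*

(b) *The functor $\mathcal F$ is an equivalence from the finite-dimensional $\hat H_\ell$-modules to $\mathcal C_\ell$ if and only if $\ell\le n$ and $[\ell]!\ne0$.*

*Proof.* (a) Fix a composition factor $L$ of $V(1)^{\otimes(\ell-N)}$. For $z\in K^\times$, let $\mathfrak m=\mathfrak m_z\subset Z$ be the maximal ideal of the point $(1,\dots,1,z,q^{-2}z,\dots,q^{2-2N}z)$. By Lemma 3.3, $L$ is a composition factor of $T/\mathfrak mT$.

Let $W_j$ be the summand of $T/\mathfrak m^jT$ which lies in the block of $L$. It is a non-zero direct summand of a free $Z/\mathfrak m^j$-module, so it is free. Its composition factors are among those of $W_1$.

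Suppose that $f$ kills every composition factor of $W_1$. Then $f$, and hence $J$, kills every $W_j$. But the non-zero element $g=\prod_{a\ne b}(y_a-q^2y_b)$ of $Z$ vanishes under (3), so it lies in $J$. Thus $g\in\mathfrak m^j$ for all $j$, contrary to Krull's intersection theorem.

So $W_1$ has a composition factor $L_z$ with $fL_z\ne0$. Now $\mathfrak m_z=\{h\in Z\mid hfL_z=0\}$, so $L_z$ determines $\mathfrak m_z$, and infinitely many different $\mathfrak m_z$ occur. For an algebra as in the statement, each block lies over one maximal ideal of the central subalgebra, and so has finitely many simple objects.

(b) Sufficiency is Theorem 4.2(b). If $\mathcal F$ is an equivalence, then $\ell\le n$ by (a), and $\mathcal F$ is exact. Pull $H$-modules back along the evaluation homomorphism $\hat H\to H$ of [3, 5.1], and take the weight space of weight $\ell\epsilon_1$. This shows that $-\otimes_HKv_1^{\otimes\ell}$ is exact, so the one-dimensional module on which $\sigma_i=q^2$ is projective. The corresponding idempotent is a multiple of $\sum_w\sigma_w$, which acts on this module as $q^*[\ell]!$. Hence $[\ell]!\neq0$. $\Box$

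## 6. Higher extensions

**6.1.** Ext groups in $\mathcal C$ and $\mathcal C_\ell$ are taken in the sense of Yoneda. The main result of this section holds over any field and for any $q$.

**Theorem.** *For $W,W'\in\mathcal C_\ell$ and all $i\ge0$, the natural maps*
$$\operatorname{Ext}^i_{A_\ell}(W,W')\longleftarrow\operatorname{Ext}^i_{\mathcal C_\ell}(W,W')\longrightarrow\operatorname{Ext}^i_{\mathcal C}(W,W')$$
*are isomorphisms. In particular, if $[\ell]!\ne0$, then for finite-dimensional $B_\ell$-modules $M$ and $M'$,*
$$\operatorname{Ext}^i_{B_\ell}(M,M')\cong\operatorname{Ext}^i_{\mathcal C}(\mathcal G(M),\mathcal G(M')).$$
*If also $\ell\le n$, this reads $\operatorname{Ext}^i_{\hat H_\ell}(M,M')\cong\operatorname{Ext}^i_{\mathcal C}(\mathcal F(M),\mathcal F(M'))$.*

**6.2.** For dominant $\lambda\in P$, let $\mathbb V(\lambda)$ be the extremal weight module over $\mathbb Q(\mathsf q)$. It is the universal integrable module generated by an extremal vector of weight $\lambda$, and its dominant weights in $P$ are $\le\lambda$. Let $\dot U[{\ge}\lambda]$ be the ideal of elements of $\dot U_{\mathcal O}$ which kill $\mathbb V(\lambda')$ for all $\lambda'\not\ge\lambda$. Define $\dot U[{>}\lambda]$ similarly, using $\lambda'\not>\lambda$.

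**Proposition** ([2, §6]; see also [19]). (i) *The canonical basis of $\dot U_{\mathcal O}$ is a disjoint union of sets $\mathbf B[\lambda]$. The ideals $\dot U[{\ge}\lambda]$ and $\dot U[{>}\lambda]$ are spanned by the $\mathbf B[\lambda']$ with $\lambda'\ge\lambda$ and $\lambda'>\lambda$, respectively.*

(ii) *The bimodule $\dot U[\lambda]=\dot U[{\ge}\lambda]/\dot U[{>}\lambda]$ is generated by $1_\lambda$. As a left module it is a finite direct sum of copies of $\dot U[\lambda]1_\lambda$, and similarly on the right.* $\Box$

Part (ii) is read off from the description of $\mathbf B[\lambda]$ in these papers as the set of products $G(b)SG(b')^{\#}$, where $b$ and $b'$ run over a finite set.

**Lemma.** (a) *For $\bar A$-modules, the maps $\operatorname{Ext}^i_{\bar A}\to\operatorname{Ext}^i_A$ are isomorphisms.*

(b) *If $W\in\mathcal C_\ell$, then $\operatorname{Tor}^A_i(\bar A,W)$ and $\operatorname{Tor}^A_i(J,W)$ are finite-dimensional.*

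*Proof.* For a set $\Gamma$ of dominant weights which is closed upwards, put $\dot U[\Gamma]=\sum_{\lambda\in\Gamma}\dot U[{\ge}\lambda]$. Let $\Gamma_\ell$ be the set of dominant weights outside $\Lambda_\ell$. We claim that $U_\ell=\dot U_{\mathcal O}/\dot U[\Gamma_\ell]$ when $K=\mathcal O$ (cf. [17]).

If $\mu\notin\Lambda_\ell$, then $1_\mu\in\dot U[\Gamma_\ell]$, by the bound on the weights of the $\mathbb V(\lambda')$. Conversely, an element $u\in\dot U[\Gamma_\ell]$ kills $\mathbb V(\ell\epsilon_1)$. So it kills the subrepresentation of $T$ generated by the extremal vector $v_1^{\otimes\ell}$. This subrepresentation spans $T$ over the fraction field of $R$, because $V(a_1)\otimes\dots\otimes V(a_\ell)$ is irreducible for generic $a_j$ [1]. As $u$ acts $R$-linearly, $\rho_\ell(u)=0$. By Theorem 4.2(a), $u=0$ in $U_\ell$, proving the claim.

Pass from $\Gamma_\ell$ to $\Gamma_{\ell-N}$ by adding one weight at a time, the larger ones first, and then change base to $K$. By the proposition, this gives ideals $0=J_0\subset\dots\subset J_r=J$ of $A$ with the following property: $J_t/J_{t-1}$ is generated by an idempotent, and is finitely generated projective as a left and as a right $A/J_{t-1}$-module.

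It follows that $\operatorname{Tor}_i^{A/J_{t-1}}(A/J_t,A/J_t)=0$ for $i>0$, so each map $A/J_{t-1}\to A/J_t$ preserves Ext groups. This proves (a), which is also contained in Nakajima's stratification theorem [19]. It also follows, by induction on $t$, that each $A/J_t$ has a finite resolution by finitely generated projective right $A$-modules. The same is then true of $J$, which proves (b). $\Box$

**6.3.** It remains to compare finite-dimensional modules with arbitrary ones. This needs care, as $A$ is not finite over a noetherian centre.

Fix a vector space $X$, and write $Y^*=\operatorname{Hom}_K(Y,X)$. Then $A^*$ is an injective left $A$-module. The sum $A^\circ$ of its finite-dimensional submodules consists of the maps which kill a cofinite ideal. Define $\bar A^\circ$ and $Z^\circ$ in the same way.

**Lemma.** *If $W\in\mathcal C_\ell$, then $\operatorname{Ext}^i_A(W,A^*/A^\circ)=0$ for all $i\ge0$.*

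*Proof.* We use induction on $\ell$. Let $J^\circ\subset J^*$ consist of the maps which kill $\mathfrak bJ$ for some cofinite $\mathfrak b\subset Z$. By Lemma 5.1(a), restriction maps $A^\circ$ into $J^\circ$. By Lemma 5.1(b), every element of $J^\circ$ factors through the image of $J$ in some $A/I(\mathfrak a)$, and so extends to an element of $A^\circ$. Hence there is an exact sequence
$$0\to\bar A^*/\bar A^\circ\to A^*/A^\circ\to J^*/J^\circ\to0 .$$

For the first term, use the spectral sequence
$$\operatorname{Ext}^i_{\bar A}\big(\operatorname{Tor}_j^A(\bar A,W),\bar A^*/\bar A^\circ\big)\Rightarrow\operatorname{Ext}_A^{i+j}(W,\bar A^*/\bar A^\circ).$$
Its left side vanishes, by Lemma 6.2(b) and induction.

For the last term, note that $Z^*$ is an injective $Z$-module. So is $Z^\circ$, because $Z$ is noetherian. Thus $Z^*=Z^\circ\oplus Y$, where $Y$ is injective and has no non-zero finite-dimensional submodule. We have $J^*=\operatorname{Hom}_Z(J,Z^*)$. Since $J$ is finitely generated over $Z$, also $J^\circ=\operatorname{Hom}_Z(J,Z^\circ)$. So $J^*/J^\circ\cong\operatorname{Hom}_Z(J,Y)$, and
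$$\operatorname{Ext}^i_A(W,J^*/J^\circ)\cong\operatorname{Hom}_Z\big(\operatorname{Tor}_i^A(J,W),Y\big)=0$$
by Lemma 6.2(b). $\Box$

**6.4.** We can now prove Theorem 6.1. By Lemma 6.3 and the injectivity of $A^*$, we have $\operatorname{Ext}_A^i(W,A^\circ)=0$ for $i>0$ and every $X$.

The modules $A^\circ$ are injective in the category of locally finite $A$-modules, and every locally finite module embeds in one of them. A resolution of $W'$ by such modules therefore computes $\operatorname{Ext}^i(W,W')$ both in that category and in the category of all $A$-modules.

Any surjection from a locally finite module onto a finite-dimensional one restricts to a surjection from a finite-dimensional submodule. So Ext groups in $\mathcal C_\ell$ agree with those in the locally finite category. This gives the first isomorphism.

Combining it with Lemma 6.2(a), we see that each inclusion $\mathcal C_{\ell+mN}\subset\mathcal C_{\ell+(m+1)N}$ preserves Ext groups. The union of these categories is a direct summand of $\mathcal C$, and any Yoneda extension, or any equivalence between two of them, involves only finitely many modules. This gives the second isomorphism. The remaining assertions follow from Theorem 4.2(b). $\Box$
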